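\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,booktabs,enumitem,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title[Generalized Bloch conjecture for Pl\"ucker hypersurfaces]{On the generalized Bloch conjecture for Pl\"ucker hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

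\begin{document}

\begin{abstract}
Let $X$ be a smooth hyperplane section of the Grassmannian $\GG(k,n)$. Following the generalized Bloch conjecture, Laterveer predicted that $\CH_i(X)_\QQ$ injects into cohomology for $i\leq n-2$. We prove this for $k=3$ and all $n$, and for $k=4,5$ and all odd $n$. In these cases the middle cohomology is supported in the codimension expected from the generalized Hodge conjecture. We also treat linear sections of higher codimension, and for arbitrary $k$ we enlarge the known range of $i$ by about $2\sqrt{k}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\noindent All varieties in this paper are complex, and all Chow groups have rational coefficients. Let $X$ be a smooth projective variety, and let $\CH_i(X)_{\hom}$ be the group of homologically trivial $i$-cycles. Suppose that $H^{p,q}(X)=0$ whenever $p\neq q$ and $p<\nu$. Then two things are expected (see \cite{V2}):
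\begin{enumerate}[labelindent=\parindent,leftmargin=*]
\item[(i)] For $m\geq 2\nu-1$, the group $H^m(X,\QQ)$ is supported on a closed subset of codimension $\nu$.
\item[(ii)] For $i<\nu$, we have $\CH_i(X)_{\hom}=0$.
\end{enumerate}
These are instances of the generalized Hodge conjecture and of the generalized Bloch conjecture. Both are open already for hypersurfaces in projective space and $\nu=2$.

Let $\GG(k,n)$ be the Grassmannian of $k$-dimensional subspaces of an $n$-dimensional vector space $V$, in its Pl\"ucker embedding. We always assume $3\leq k\leq n/2$. A smooth hyperplane section $X\subset\GG(k,n)$ is called a Pl\"ucker hypersurface. For $n>3k$, Bernardara, Fatighenti, and Manivel \cite{BFM} showed that its vanishing cohomology is a Hodge structure of Calabi--Yau type, of Hodge coniveau exactly $n-1$. This led Laterveer \cite{La2} to the following special case of (ii).

\begin{conj}[Laterveer]\label{Conj}
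For every Pl\"ucker hypersurface $X\subset\GG(k,n)$, we have $\CH_i(X)_{\hom}=0$ for $i\leq n-2$.
\end{conj}

The hypersurfaces in $\GG(3,10)$, which govern the Debarre--Voisin fourfolds \cite{DV}, were treated by Voisin \cite{V3}. In \cite{La2}, Laterveer proved the conjecture for $k=3$ and $n\leq 13$, $n\neq 12$, and he proved the vanishing for $i\leq n-k$ in general.

We prove the conjecture for three infinite series of Grassmannians, in each of which the level of the vanishing cohomology is unbounded. The proof also covers linear sections of higher codimension.

\begin{thm}\label{Main}
Let $X\subset\GG(k,n)$ be a smooth intersection of $\ell$ hyperplanes, of codimension $\ell$, where $1\leq\ell<n$. Assume that one of the following holds:
\begin{enumerate}[labelindent=\parindent,leftmargin=*]
\item[(a)] $k=3$ and $n\geq 7$;
\item[(b)] $k=4$ or $5$, and $n$ is odd;
\item[(c)] $\ell=1$ and $(k,n)=(3,6),(4,8)$, or $(4,10)$.
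\end{enumerate}
Then $\CH_i(X)_{\hom}=0$ for $i<n-\ell$. If $(k,n)\neq(3,6)$, the middle cohomology of $X$ is supported on a closed subset of codimension $n-\ell$.
\end{thm}

In particular, Conjecture \ref{Conj} holds for $\GG(3,n)$ for all $n$. When $\ell=1$ and $n>3k$, neither conclusion can be improved, by \cite{BFM} and Lemma \ref{Lem0} below.

For the other Grassmannians we do not reach the conjectured range, but we enlarge the known one. Let $r=r(k,n)$ be the largest integer such that
\begin{equation}\label{defr}
r\equiv n-k \pmod 2 \qquad\text{and}\qquad \binom r2\leq 2(k-2).
\end{equation}
We have $r\geq 2$ for $k\geq 4$, and $r$ grows like $2\sqrt k$.

\begin{thm}\label{General}
For all $3\leq k\leq n/2$ and every smooth linear section $X\subset\GG(k,n)$ of codimension $\ell$, we have $\CH_i(X)_{\hom}=0$ for $i\leq n-k+r-\ell$.
\end{thm}

Section 1 contains the standard reductions, and a formula for the diagonal of a hyperplane section in terms of a family of subvarieties. In Section 2 we apply the formula to Grassmannians of lines inside $\GG(k,n)$. This gives Theorem \ref{General}, and Theorem \ref{Main} for odd $n$. For even $n$ one dimension is still missing, and we gain it in Section 3 from the rational connectedness of a Pfaffian degeneracy locus.

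The formula of Section 1 combines two earlier ideas. Testing a family of subvarieties at the node of a singular hyperplane section is Clemens' method in cohomology; see Shimada \cite{Sh}. Extracting a diagonal from an excess intersection is the method of Voisin \cite{V1} and Fu \cite{Fu}. For complete intersections, Chow groups are usually bounded by means of linear subspaces \cite{ELV,Le,Ot}. Linear subspaces of $\GG(k,n)$ have dimension at most $n-k$, and our gain comes from using larger, nonlinear subvarieties.

\section{Subvarieties through a node and the basic setting}

\noindent We first reduce the two theorems to a statement about one general hypersurface, and then give a criterion for that statement. Call a smooth projective variety $X$ \emph{$\nu$-trivial} if $\CH_i(X)_{\hom}=0$ for all $i<\nu$. The first two lemmas are well known.

\begin{lem}\label{Lem0}
Let $1\leq\nu\leq\dim X$.
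\begin{enumerate}[labelindent=\parindent,leftmargin=*]
\item[(i)] If $X$ is $\nu$-trivial, then for $m\geq 2\nu-1$ the group $H^m(X,\QQ)$ is supported on a closed subset of codimension $\nu$.
\item[(ii)] If $X$ is a fiber of a smooth projective family over an irreducible base, and the general fiber is $\nu$-trivial, then $X$ is $\nu$-trivial.
\end{enumerate}
\end{lem}

\begin{proof}
By Paranjape \cite{Pa} and Laterveer \cite{La1} (see also \cite[Chapter 3]{V2}), a $\nu$-trivial variety admits a decomposition
\begin{equation}\label{PL}
\Delta_X=\sum_j A_j\times B_j+Z\in\CH_{\dim X}(X\times X),
\end{equation}
where the $A_j$ and $B_j$ are cycles with $\dim B_j<\nu$, and $Z$ is supported on $T\times X$ for a closed subset $T$ of pure codimension $\nu$. Conversely, \eqref{PL} implies that $X$ is $\nu$-trivial. Indeed, products act as zero on homologically trivial cycles, and a cycle of dimension less than $\nu$ can be moved off $T$.

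Let \eqref{PL} act by pullback on $H^m(X,\QQ)$. For $m\geq2\nu-1$ the products act as zero, and the image of $Z^*$ is supported on $T$. This proves (i).

In a family, the data $A_j,B_j,T,Z$ on the fibers are parametrized by countably many varieties that are projective over the base. On each of them, \eqref{PL} holds along a countable union of closed subsets \cite[Chapter 3]{V2}. Thus the $\nu$-trivial fibers lie over a countable union of closed subsets of the base. If this union contains a dense open set, it is the whole base. This proves (ii).
\end{proof}

Next is the Cayley trick. Take general forms $\omega_1,\dots,\omega_\ell\in\wedge^kV^\vee$ with common zero locus $X\subset\GG(k,n)$, and consider the smooth hypersurface of bidegree $(1,1)$
\begin{equation}\label{Cayley}
Y=\{u_1\omega_1+\dots+u_\ell\,\omega_\ell=0\}\subset\GG(k,n)\times\PP^{\ell-1}.
\end{equation}

\begin{lem}\label{Lem1}
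If $Y$ is $\nu$-trivial, then every smooth linear section of $\GG(k,n)$ of codimension $\ell$ is $(\nu-\ell+1)$-trivial.
\end{lem}

\begin{proof}
By Lemma \ref{Lem0} it suffices to treat the general section $X$. The embedding $j:X\times\PP^{\ell-1}\hookrightarrow Y$ has normal bundle $\cO(1)\boxtimes\Omega_{\PP^{\ell-1}}(1)$, whose top Chern class has degree $(-1)^{\ell-1}$ on the fibers of the first projection. The self-intersection formula gives
\[
\mathrm{pr}_{1*}\,j^*j_*\,\mathrm{pr}_1^*=(-1)^{\ell-1}\,\mathrm{id}.
\]
So $j_*\mathrm{pr}_1^*$ embeds $\CH_i(X)_{\hom}$ into $\CH_{i+\ell-1}(Y)_{\hom}$.
\end{proof}

Now let $M$ be a smooth projective variety of dimension $d\geq2$ with a cellular decomposition, so that $\CH^*(M\times M)$ is spanned by products of cycles. Let $L$ be a very ample line bundle on $M$. Consider a smooth projective variety $F$ and a closed subvariety $\cS\subset F\times M$ whose two projections
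\[\begin{tikzcd}
\cS \arrow{r}{\iota} \arrow{d}{\pi} & M \\
F
\end{tikzcd}\]
are smooth and surjective. The fibers of $\pi$ are smooth subvarieties $\Sigma_f\subset M$, say of dimension $s\geq1$. We assume that the restriction $H^0(M,L)\to H^0(\Sigma_f,L)$ is surjective for all $f$, with target of constant dimension $e$. Then $\cE=\pi_*\iota^*L$ is a vector bundle of rank $e$ on $F$, generated by $H^0(M,L)$.

Fix a point $x\in M$, and let $F_x=\iota^{-1}(x)\subset F$ be the variety of members through $x$. The sections of $L$ on $\Sigma_f$ that vanish to order at least two at $x$ form a subbundle
\[
\cN\subset\cE|_{F_x}
\]
of rank $e-s-1$. A member of $|L|$ with a node at $x$ defines a section of $\cN$, which vanishes at $f$ exactly when that member contains $\Sigma_f$. We put
\[
t=\dim F_x-\operatorname{rk}\cN=\dim F-e+2s-(d-1),
\]
and assume $t\geq0$. Choose an ample class $a$ on $F$ and define
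\[
\mu=\int_{F_x}c_{e-s-1}(\cN)\cdot a^t.
\]

Let $\sigma\in H^0(M,L)$ be general, with zero locus $Y$. The induced section of $\cE$ vanishes along
\[
F_Y=\{f\in F\mid\Sigma_f\subset Y\},
\]
which is smooth of codimension $e$, possibly empty or disconnected. Write $\cS_Y=\pi^{-1}(F_Y)$, with projections $\pi_Y:\cS_Y\to F_Y$ and $\iota_Y:\cS_Y\to Y$, and set
\[
\Gamma=(\iota_Y\times\iota_Y)_*\big(a^t\cap[\cS_Y\times_{F_Y}\cS_Y]\big)\in\CH_{d-1}(Y\times Y).
\]

\begin{prop}\label{Diag}
There is a class $\alpha\in\CH^{d-1}(M\times M)$ such that
\[
\Gamma=(-1)^s\mu\cdot\Delta_Y+\alpha|_{Y\times Y}.
\]
\end{prop}

\begin{proof}
Let $\widetilde M$, $\widetilde Y$, and $\widetilde\cS$ be the blow-ups of $M\times M$, $Y\times Y$, and $\cS\times_F\cS$ along their diagonals. The scheme-theoretic preimage of the diagonal of $M$ in either of the last two products is the diagonal. Hence there are natural morphisms
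\[
j:\widetilde Y\hookrightarrow\widetilde M,\qquad g:\widetilde\cS\to\widetilde M,
\]
and both pull the exceptional divisor back to the exceptional divisor.

We first show that $\Gamma$ comes from a class on $\widetilde M$. A point of $\widetilde M$ determines a subscheme $\xi\subset M$ of length two. The spaces $H^0(\xi,L)$ form a rank $2$ bundle $L^{[2]}$, which is generated by $H^0(M,L)$ since $L$ is very ample. By Bertini's theorem, the section of $L^{[2]}$ induced by $\sigma$ has a smooth zero scheme of codimension $2$. This scheme is supported on $\widetilde Y$, so it equals $\widetilde Y$. On $\widetilde\cS$, restriction from $\Sigma_f$ to $\xi$ gives an exact sequence of vector bundles
\[
0\to\cR\to\cE\to g^*L^{[2]}\to0.
\]
The section $\sigma$ of $\cE$ vanishes regularly along the preimage $\widetilde\cS_Y\subset\widetilde\cS$ of $F_Y$, and its image in $g^*L^{[2]}$ has zero scheme $g^{-1}(\widetilde Y)$.

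The zero section of $\cE$ factors through the total space of $\cR$, which is the preimage of the zero section of $g^*L^{[2]}$. By the functoriality of refined Gysin maps \cite[Theorem 6.5]{Ful}, we obtain
\[
[\widetilde\cS_Y]=c_{e-2}(\cR)\cap j^![\widetilde\cS]\in\CH_*\big(g^{-1}(\widetilde Y)\big).
\]
Multiply by $a^t$ and push forward to $Y\times Y$. With $\tau_Y:\widetilde Y\to Y\times Y$ the blow-down, the result is
\begin{equation}\label{amb}
\Gamma=\tau_{Y*}\,j^*\gamma,\qquad\text{where}\quad\gamma=g_*\big(c_{e-2}(\cR)\cdot a^t\big)\in\CH^{d-1}(\widetilde M).
\end{equation}

Let $\tau:\widetilde M\to M\times M$ be the blow-down and $\varepsilon$ the class of the exceptional divisor. By the blow-up formula,
\begin{equation}\label{blow}
\gamma=\tau^*\alpha+\sum_{i=1}^{d-1}\varepsilon^i\cdot\tau^*\mathrm{pr}_1^*\beta_i
\end{equation}
with $\alpha\in\CH^{d-1}(M\times M)$ and $\beta_i\in\CH^{d-1-i}(M)$. In particular, $\beta_{d-1}$ is a rational number $b$. As $\Delta_Y$ has codimension $d-1$, we have
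\[
\tau_{Y*}j^*\varepsilon^i=0\quad(1\leq i<d-1),\qquad\tau_{Y*}j^*\varepsilon^{d-1}=(-1)^d\Delta_Y.
\]
So \eqref{amb} becomes
\begin{equation}\label{withb}
\Gamma=(-1)^db\cdot\Delta_Y+\alpha|_{Y\times Y}.
\end{equation}

To find $b$, we compute in two ways the degree of $\gamma$ on the fiber $P\cong\PP^{d-1}$ of $\tau$ over $(x,x)$. By \eqref{blow} this degree is $(-1)^{d-1}b$. On the other hand, let $\mathcal T$ be the bundle on $F_x$ with fibers $T_x\Sigma_f$. The scheme $g^{-1}(P)$ is the bundle $\PP(\mathcal T)\to F_x$ of tangent lines. Since $\iota$ is smooth, it is smooth of the expected codimension $d+1$ in $\widetilde\cS$. Therefore
\[
\int_P\gamma=\int_{\PP(\mathcal T)}c_{e-2}(\cR)\cdot a^t.
\]
Taking the differential of a section at $x$, and trivializing $L$ at $x$, we get an exact sequence on $\PP(\mathcal T)$,
\[
0\to\cN\to\cR\to(\mathcal T/\cO(-1))^\vee\to0.
\]
The top Chern class of the last bundle has degree $(-1)^{s-1}$ on the fibers $\PP^{s-1}$. Hence $(-1)^{d-1}b=(-1)^{s-1}\mu$, and the proposition follows from \eqref{withb}.
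\end{proof}

For example, for lines on a cubic surface, $\mu=6$ is the number of lines through a node. We recover the classical fact that the sum of $\Sigma\times\Sigma$ over the $27$ lines acts as $-6$ on primitive cohomology.

\begin{cor}\label{Crit}
If $\mu\neq0$, then $Y$ is $s$-trivial. If moreover every connected component of $F_Y$ is rationally connected, then $Y$ is $(s+1)$-trivial.
\end{cor}

\begin{proof}
Let $z\in\CH_i(Y)_{\hom}$. The class $\alpha|_{Y\times Y}$ is a sum of products, so it acts as zero on $z$. Proposition \ref{Diag} gives
\[
(-1)^s\mu\cdot z=\Gamma_*z=\iota_{Y*}\pi_Y^*w,\qquad\text{where}\quad w=a^t\cdot\pi_{Y*}\iota_Y^*z.
\]
The class $w$ is homologically trivial, and its codimension on $F_Y$ is
\[
t+(d-1-i)-s=\dim F_Y+s-i.
\]
Thus $w=0$ if $i<s$. If $i=s$, then $w$ is a zero cycle of degree zero on each component of $F_Y$, and it vanishes when these components are rationally connected.
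\end{proof}

\section{Pl\"ucker hypersurfaces and isotropic subspaces}

\noindent Here we prove Theorem \ref{General}, together with Theorem \ref{Main} for odd $n$. We take
\[
M=\GG(k,n)\times\PP^{\ell-1},\qquad L=\cO(1,1),
\]
so that $Y$ is the hypersurface \eqref{Cayley}. With $r$ as in \eqref{defr}, put
\[
p=\frac{n-k+r}{2}.
\]
Since $\binom k2>2(k-2)$, we have $r<k\leq n-k$, and so $1\leq p<n-k$.

Let $\mathrm{Fl}$ be the variety of flags $U\subset I\subset V$ with $\dim U=k-2$ and $\dim I=k+p$, and let $\cU\subset\cI$ be its tautological bundles. Set $F=\mathrm{Fl}\times\PP^{\ell-1}$. To a point $f=(U,I,u)$ of $F$ we attach
\[
\Sigma_f=\{W\in\GG(k,n)\mid U\subset W\subset I\}\times\{u\}\cong\GG(2,p+2).
\]
Its dimension is
\[
s=2p=n-k+r.
\]
The total space $\cS$ is homogeneous under $\mathrm{GL}(V)\times\mathrm{GL}_\ell$, so $\pi$ and $\iota$ are smooth and surjective. We have
\[
\cE=\big(\det\cU^\vee\otimes\wedge^2(\cI/\cU)^\vee\big)\boxtimes\cO(1),
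\]
which is generated by $H^0(M,L)=\wedge^kV^\vee\otimes\mathbb C^\ell$. Thus we are in the setting of Section 1.

\begin{prop}\label{Pos}
For this family we have $t\geq0$ and $\mu>0$.
\end{prop}

\begin{proof}
Write $x=(W,u)$. Then
\[
F_x=\GG(k-2,W)\times\GG(p,V/W).
\]
A skew form on $I/U$ vanishes to order two at the point $W/U$ of $\GG(2,I/U)$ if and only if $W/U$ lies in its kernel. Hence
\[
\cN\cong\det\cU^\vee\otimes\wedge^2(\cI/W)^\vee.
\]
This bundle is generated by the space of linear maps
\[
\phi:\wedge^{k-2}W\to\wedge^2(V/W)^\vee.
\]
The section $\phi$ vanishes at $(U,I)$ if and only if $I/W$ is isotropic for the skew form $\phi(\wedge^{k-2}U)$. For general $\phi$, the zero locus is either empty or smooth of codimension $\operatorname{rk}\cN$. In the second case its dimension is $t$ and its degree with respect to $a$ is $\mu$. So it suffices to show that every $\phi$ has a zero.

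Since $r\equiv n-k\pmod2$, the skew forms on $V/W$ of corank at least $r$ form an irreducible cone of codimension $\binom r2$ in the vector space $\wedge^2(V/W)^\vee$. The affine cone over $\GG(k-2,W)$ in $\wedge^{k-2}W$ has dimension $2(k-2)+1$. The preimage under $\phi$ of the first cone in the second contains the origin. Its dimension there is at least
\[
2(k-2)+1-\binom r2\geq1.
\]
Hence there is a subspace $U$ for which $\phi(\wedge^{k-2}U)$ has corank at least $r$. Such a form has an isotropic subspace of dimension $(n-k+r)/2=p$, which gives the required zero.
\end{proof}

By Corollary \ref{Crit}, the hypersurface $Y$ is $(n-k+r)$-trivial. Together with Lemma \ref{Lem1}, this proves Theorem \ref{General}. The first values of $r$ and $s$ are as follows.
\[\arraycolsep=10pt
\begin{array}{c|cc|cc}
\toprule
 & \multicolumn{2}{c|}{n\text{ odd}} & \multicolumn{2}{c}{n\text{ even}}\\
k & r & s & r & s\\
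\midrule
3 & 2 & n-1 & 1 & n-2\\
4 & 3 & n-1 & 2 & n-2\\
5 & 4 & n-1 & 3 & n-2\\
6 & 3 & n-3 & 4 & n-2\\
7 & 4 & n-3 & 5 & n-2\\
\bottomrule
\end{array}\]

For odd $n$ and $k=3,4,5$ we have $s=n-1$, so $X$ is $(n-\ell)$-trivial. In all the cases of Theorem \ref{Main} other than $(k,n)=(3,6)$, we also have
\begin{equation}\label{dim}
\dim X=k(n-k)-\ell\geq2(n-\ell)-1.
\end{equation}
Lemma \ref{Lem0}(i) now gives the statement on cohomology, and Theorem \ref{Main} is proved for odd $n$.

\section{Pl\"ucker hypersurfaces and Pfaffian loci}

\noindent The cases left are $k=3$ with $n$ even, and $(k,n)=(4,8),(4,10)$. Here our subvarieties have dimension $s=n-2$, so we need the second part of Corollary \ref{Crit}. We keep the family of Section 2.

Let $B=\GG(k-2,n)$, with Pl\"ucker class $h$. Its universal quotient bundle $\cQ=V/\cU$ has rank $m=n-k+2$ and first Chern class $h$. A form $\omega\in\wedge^kV^\vee$ defines a section of $\wedge^2\cQ^\vee(1)$, that is, a skew form $\omega_U$ on $V/U$ for each $U\in B$, up to scale. Put
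\[
F_\omega=\{(U,I)\in\mathrm{Fl}\mid I/U\text{ is isotropic for }\omega_U\}.
\]
The fiber of $F_Y\to\PP^{\ell-1}$ over $u$ is $F_\omega$ for $\omega=\sum u_i\omega_i$. Setting $\rho=r+2$, we have $\dim I/U=(m+\rho)/2$. The image of $F_\omega$ in $B$ is therefore $D_\rho$, where
\[
D_j=\{U\in B\mid\operatorname{corank}\omega_U\geq j\},\qquad j\equiv m\pmod 2.
\]
For $k=3$ and $n$ even, $D_3\subset\PP^{n-1}$ is the degeneracy locus studied in \cite{DFMR}; for $n=10$ it is the Peskine variety, whose relation to $X$ is described in \cite{BFM}. These loci may be singular, and we work with a resolution.

We use two facts about rational connectedness. A normal projective variety with canonical singularities and ample anticanonical class is rationally connected \cite{HM,Zh}. A projective variety that dominates a rationally connected variety, with rationally connected general fiber, is rationally connected \cite{GHS}.

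\begin{prop}\label{RC}
Assume that $(r+1)(n-k)<2n$. Then for general $\omega$, every connected component of $F_\omega$ is rationally connected.
\end{prop}

\begin{proof}
The bundle $\wedge^2\cQ^\vee(1)$ is generated by $\wedge^kV^\vee$. So for general $\omega$, each $D_j$ is empty or of pure codimension $\binom j2$. In particular, $D_{\rho+2}$ is empty or of codimension $2\rho+1$ in $D_\rho$.

Let $\cK\subset\cQ$ be the tautological subbundle on the Grassmann bundle $\GG(\rho,\cQ)$ over $B$. The locus
\[
\widehat D=\{(U,K)\in\GG(\rho,\cQ)\mid K\subset\ker\omega_U\}
\]
is the zero locus of the section induced by $\omega$ of the bundle $\mathcal W=(\cK\wedge\cQ)^\vee(1)$. This bundle is a quotient of $\wedge^2\cQ^\vee(1)$, so $\widehat D$ is smooth of the expected dimension. The variety $F_\omega$ is smooth for the same reason.

Both $\widehat D$ and $F_\omega$ map onto $D_\rho$ with connected fibers. For $\widehat D$ the fibers are Grassmannians. For $F_\omega$, note that every isotropic subspace lies in a maximal one, and that the maximal ones form a Lagrangian Grassmannian. It follows that the connected components of $\widehat D$, $F_\omega$, and $D_\rho$ correspond to each other, and that all of them are irreducible. From now on we restrict to one component and keep the same notation.

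Outside $D_{\rho+2}$, the map $\widehat D\to D_\rho$ is bijective and the fibers of $F_\omega\to D_\rho$ are Lagrangian Grassmannians. Let $D'$ be the normalization of $D_\rho$, and let $\psi:\widehat D\to D'$ be the induced birational morphism. It suffices to show that $D'$ has canonical singularities and ample anticanonical class.

Write $\kappa=c_1(\cK^\vee)$. The canonical class of $\GG(\rho,\cQ)$ is $-(n+\rho)h-m\kappa$. The bundle $\mathcal W$ is an extension of $\wedge^2\cK^\vee(1)$ by $\cK^\vee\otimes(\cQ/\cK)^\vee(1)$, which gives
\[
c_1(\mathcal W)=(m-\rho-1)\kappa+\Big(\binom\rho2+\rho(m-\rho)-\rho\Big)h.
\]
By adjunction,
\begin{equation}\label{adj}
K_{\widehat D}=-(\rho+1)\kappa+\Big(\binom\rho2+\rho(m-\rho)-2\rho-n\Big)h.
\end{equation}
Along $\widehat D$, the skew form descends to $\cQ/\cK$. Its Pfaffian vanishes exactly over $D_{\rho+2}$. It thus defines an effective $\psi$-exceptional divisor $\Theta$, possibly zero, of class
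\[
\Theta=\Big(\frac{m-\rho}2-1\Big)h-\kappa.
\]
Eliminating $\kappa$ from \eqref{adj}, and using $m-2=n-k$ and $\rho-1=r+1$, we find
\[
K_{\widehat D}=(\rho+1)\Theta-\delta h,\qquad\text{where}\quad\delta=n-\frac{(r+1)(n-k)}2>0.
\]
Pushing forward gives $K_{D'}=-\delta h$, so $-K_{D'}$ is an ample Cartier divisor. Moreover $K_{\widehat D}=\psi^*K_{D'}+(\rho+1)\Theta$, so the singularities of $D'$ are canonical.
\end{proof}

The integer $\delta$ equals $3$ for $k=3$ and $n$ even, $2$ for $(k,n)=(4,8)$, and $1$ for $(k,n)=(4,10)$. Hence the proposition applies in all the remaining cases. When $\ell=1$ we have $F_Y=F_\omega$, and nothing more is needed. For higher codimension we use the following lemma.

\begin{lem}\label{lastLem}
If $k=3$ and $n\geq8$ is even, then $F_Y$ is rationally connected for every $\ell<n$.
\end{lem}

\begin{proof}
Here $B=\PP^{n-1}$, $\rho=3$, and $m=n-1$ is odd. Let $\omega$ be general. If $D_3$ were empty, the kernels of the forms $\omega_U$ would form a line subbundle $\cO(-b)\subset\cQ$. We would have $b\geq0$, because $H^0(\cQ(-1))=0$. But
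\[
\int_{\PP^{n-1}}c_{n-1}(\cQ(b))=1+b+\dots+b^{n-1}\neq0,
\]
so $\cQ(b)$ has no nowhere vanishing section. Thus $D_3$ is nonempty of pure dimension $n-4$. As $2(n-4)\geq n-1$, any two of its components meet. So $D_3$ is connected, and hence so is $F_\omega$.

The incidence variety
\[
\{(\omega,U,I)\in\PP(\wedge^3V^\vee)\times\mathrm{Fl}\mid(U,I)\in F_\omega\}
\]
is a projective bundle over $\mathrm{Fl}$, and is therefore irreducible. Its projection to $\PP(\wedge^3V^\vee)$ is surjective with connected general fiber. By Stein factorization and Zariski's main theorem, all of its fibers are connected.

It follows that $F_Y\to\PP^{\ell-1}$ is surjective with connected fibers. Being smooth, $F_Y$ is irreducible. The general fiber is rationally connected by Proposition \ref{RC}, and so $F_Y$ is rationally connected.
\end{proof}

In each of the remaining cases, Corollary \ref{Crit} now shows that $Y$ is $(n-1)$-trivial. By Lemma \ref{Lem1}, every smooth linear section $X$ of codimension $\ell$ is $(n-\ell)$-trivial. The statement on cohomology follows from \eqref{dim} and Lemma \ref{Lem0}(i). This completes the proof of Theorem \ref{Main}.

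Conjecture \ref{Conj} remains open for $k=4$ with $n\geq12$ even, for $k=5$ with $n$ even, and for $k\geq6$. For $k\leq 7$ and $n$ even, Theorem \ref{General} leaves only the group $\CH_{n-2}(X)_{\hom}$ undecided.

\end{document}
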